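\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O_F}\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}\newcommand{\bk}{\mathbf k}\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator*{\Res}{Res}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{prop}{Proposition}[section]\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Uniform non-vanishing at arbitrary level]{Uniform Non-vanishing of Central $L$-values of Hilbert Modular Forms of Arbitrary Level}
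\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that at least $1/8-o(1)$ of the Hilbert newforms of weight $\bk\ge\mathbf 4$ and level $\fq$ have a non-zero central value, however $N(\fq)\|\bk\|$ tends to infinity. The level is arbitrary; if it is the square of a squarefree ideal, the constant is adjusted for the bias of the root number. The previous uniform constant was $1/100$, for prime level. The constant $1/8$ was known over $\mathbb Q$, for squarefree level, under the generalized Riemann hypothesis. The values we detect exceed $(\log N(\fq)\|\bk\|)^{-1/2-\ve}$, and this exponent is sharp.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cF(k,q)$ be the set of newforms of weight $k$ and level $q$. Almost every member with root number $+1$ is expected to have a non-zero central value, and one asks for constants $c>0$ such that
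\[
\liminf\frac{\#\{\pi\in\cF(k,q):L(1/2,\pi)\ne0\}}{\#\cF(k,q)}\ge c .
\]
With one parameter fixed, the closest earlier results are these.
\begin{itemize}
\item For fixed weight, $c=1/4$ is due to Iwaniec and Sarnak \cite{IS} for squarefree $q$ with $\varphi(q)\sim q$, to Balkanova and Frolenkov \cite{BF18} for powers of a prime, and to Trotabas \cite{Tro} for Hilbert modular forms of prime level.
\item For $q=1$ and $4\mid k$, Luo \cite{Luo} obtained a positive proportion, and \cite{BF21} showed that $1/5$ of the values exceed $(\log k)^{-2}$. Recently Jin \cite{Jin} proved by a $2$-adic argument that none of them vanishes, and Xue \cite{Xue} treated their quadratic twists. These two papers concern forms of level one over $\mathbb Q$.
\end{itemize}
In the uniform limit $kq\to\infty$, with $q>1$ squarefree, Iwaniec, Luo and Sarnak \cite[Corollary 1.6]{ILS} deduced $c=1/8$ from the generalized Riemann hypothesis (GRH). The first unconditional result is due to Wei, Yang and Zhao \cite{WYZ}, who obtained $c=1/100$ for prime level over any totally real field. In this paper we reach the conditional constant without GRH, and we remove the restriction on the level.

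\subsection{Main Results}
Fix a totally real field $F$ of degree $d$. Let $\fq\subseteq\cO$ be \emph{any} non-zero ideal, and let $\bk=(k_v)_{v\mid\infty}$ have even entries $k_v\ge4$. Write $\cF=\cF(\bk,\fq)$ for the set of cuspidal representations of $\mathrm{PGL}_2(\mathbb A_F)$ of conductor $\fq$ that are holomorphic of weight $\bk$. Put
\[
q=N(\fq),\qquad K=\|\bk\|=\prod_{v\mid\infty}k_v,\qquad Q=qK,\qquad \epsilon_\infty=\prod_{v\mid\infty}(-1)^{k_v/2},
\]
\[
\varrho=\frac12\Big(1+\epsilon_\infty\prod_{\fp^c\|\fq}\frac{-\one_{c=2}}{N(\fp)^2-N(\fp)-1}\Big).
\]
The number $\varrho$ is the expected density of root number $+1$ in $\cF$. It equals $1/2$ unless $\fq$ is the square of a squarefree ideal. Always $\varrho=1/2+O(q^{-1/2})$, and either $\varrho=0$ or $\varrho\ge2/5$.

\begin{thmx}\label{A}
Let $\ve>0$. If $Q$ is sufficiently large in terms of $F$ and $\ve$, then
\[
\frac{\#\{\pi\in\cF(\bk,\fq):L(1/2,\pi)\ge(\log Q)^{-1/2-\ve}\}}{\#\cF(\bk,\fq)}
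\ \ge\ \varrho\cdot\frac{3\log q+2\log K}{6\log q+8\log K}-\ve .
\]
\end{thmx}

Denote the left side by $\mathcal P_\ve(\bk,\fq)$. The exponent $1/2$ replaces $3/2$ in \cite[Theorem A]{WYZ}. It cannot be lowered, by Hough's upper bound \cite{Hou} for level one over $\mathbb Q$.

\subsubsection{Uniform non-vanishing}
The fraction multiplying $\varrho$ lies between $1/4$ and $1/2$. This gives the following.
\begin{corx}
Let $\fq$ run over the ideals that are not squares of squarefree ideals. Then
\[
\liminf_{N(\fq)\|\bk\|\to\infty}\mathcal P_\ve(\bk,\fq)\ge\frac18 .
\]
\end{corx}

\subsubsection{The weight and level aspects}
\begin{corx}
We have $\liminf\mathcal P_\ve(\bk,\fq)\ge c$ in the following cases:
\begin{itemize}
\item $c=1/4$, if $q\to\infty$ through arbitrary ideals and $\log K=o(\log q)$;
\item $c=1/4$, if $\fq=\cO$, $\epsilon_\infty=1$ and $K\to\infty$;
\item $c=1/8$, if $\fq$ is a fixed prime and $K\to\infty$.
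\end{itemize}
\end{corx}
In \cite{WYZ} the first case is proved for prime level and fixed weight. The constants there in the other two cases are $1/5$ and $(1-q^{-1})^3/(10+10q^{-1})$.

Theorem \ref{A} falls short of the conjectured proportion $\varrho$. Our mollifier has length almost $q^{1/2}K^{1/3}$, and the error estimate allows arbitrary coefficients. Used as an amplifier, it gives the Weyl exponent in the weight for every $\pi$ whose Hecke eigenvalues are not small on average. A longer mollifier of this generality would therefore break the Weyl barrier.

\subsection{Strategy of the Proof}
We use mollified moments, as in \cite{IS,BF21,WYZ}. Let $L_\pi=L^{(\fq)}(1/2,\pi)$, where the superscript removes the Euler factors at $\fq$. Our main input is the following.

\begin{thmx}\label{B}
Suppose $\varrho>0$. There are numbers $C=Q^{1+o(1)}$ and $\ell=\log(q^{1/2}K)+O(\log\log Q)$ with the following property. Put $\omega_\pi=1/(CL^{(\fq)}(1,\pi,\Ad))$. For $\fn$ prime to $\fq$ with $N(\fn)\le Q$,
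\begin{align}
\sum_{\pi\in\cF}\omega_\pi\lambda_\pi(\fn)&=\one_{\fn=\cO}+O\big(Q^{-1+\ve}N(\fn)^{1/2}\big),\label{M0}\\
\sum_{\pi\in\cF}\omega_\pi\lambda_\pi(\fn)L_\pi&=2\varrho N(\fn)^{-1/2}+O\big(Q^{\ve}q^{-1}K^{-1/2}N(\fn)^{1/2}\big),\label{M1}\\
\sum_{\pi\in\cF}\omega_\pi\lambda_\pi(\fn)L_\pi^2&=4\varrho\Res_{s=0}\frac{(1+s\ell)\zeta_F^{(\fq)}(1+s)\tau(\fn)}{s\,N(\fn)^{(1+s)/2}}+\mathcal E(\fn).\label{M2}
\end{align}
For $1\le X\le Q$ and $|a(\fn)|\le1$, the last error term satisfies
\begin{equation}\label{ME}
\sum_{N(\fn)\le X,\ (\fn,\fq)=1}\frac{a(\fn)\mathcal E(\fn)}{N(\fn)^{1/2}}\ll Q^\ve(Y^{1/2}+Y),\qquad Y=\frac{X}{qK^{2/3}}.
\end{equation}
\end{thmx}

\subsubsection{Cancellation among regular orbital integrals}
The termwise estimate of \cite{WYZ} is useful for $X<qK^{1/2}$. After summing over $\fn$, the regular orbital integrals form a trilinear sum
\[
\sum_{x,y}f(x)g(y)\alpha(x+y)\exp\Big(i\sum_v\pm k_v\arctan\sqrt{x_v/y_v}\Big).
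\]
We difference in the direction $(1,-1)$ and apply the double large sieve \cite{BI}. This is a discrete form of the treatment of trilinear oscillatory integrals in \cite{CLTT,Li}.

\subsubsection{Contributions from oldforms}
We isolate the newforms by local identities, in the spirit of \cite{ILS,Rou,Nel}. Inserting local root numbers into the trace formula also lets us mollify the ramified Euler factors. Thus the small primes dividing $\fq$ cause no loss.

\subsubsection{Removing the harmonic weight}
We prove non-vanishing with an extra polynomial weight in finitely many Hecke eigenvalues. Following the idea of \cite{KM}, we then approximate $L(1,\pi,\Ad)$ by such a weight.

\subsection{Outline of the Paper}
The trace formulas are set up in \S\ref{s2}, and their regular terms are estimated in \S\ref{s3}. Theorem \ref{B} is proved in \S\ref{s4}. We compute the mollified moments in \S\ref{s5} and deduce Theorem \ref{A} in \S\S\ref{s6}--\ref{s7}.

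\subsection{Notation Guide}
Implied constants may depend on $F$ and $\ve$, but never on $\bk$ or $\fq$. For a prime $\fp$ we write $p=N(\fp)$. The divisor function $\tau$ vanishes on non-integral ideals. We use $|\lambda_\pi(\fn)|\le\tau(\fn)$ \cite{Bla} and $L(1/2,\pi)\ge0$ \cite{Guo}.

A \emph{box} is a product of intervals in $F\otimes\mathbb R=\mathbb R^d$. A \emph{lattice of density $P$} is a set $\Lambda=t\mathfrak m$, where $\mathfrak m$ is a fractional ideal, $t>0$ and $P^{-1}=t^dN(\mathfrak m)$. Its non-zero points satisfy $\prod|x_v|\ge1/P$. Together with Minkowski's theorem this gives the following, whatever the shape of the box.
\begin{itemize}
\item[(L)] A box of volume $V$ contains $O(1+PV)$ points of any translate of $\Lambda$. If it is centred at $0$, it contains $\gg PV$ points and $O(PV)$ non-zero points of $\Lambda$.
\end{itemize}
By dyadic decomposition, for any $R_v>0$,
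\begin{equation}\label{lat}
\sum_{0\ne x\in\Lambda}\prod_v\min(1,R_v/|x_v|)^{3/2}\ll P\prod_vR_v .
\end{equation}

\section{The Relative Trace Formulas}\label{s2}
\subsection{The Spectral Side}
Fix $\fp\mid\fq$ and put $x=1/p$. Let $\sigma$ be a tempered representation of $\mathrm{PGL}_2(F_\fp)$, with conductor exponent $c(\sigma)$ and root number $\epsilon=\epsilon(\sigma)$. Define a polynomial $E$ by $E(p^{-s})=L(1/2+s,\sigma)^{-1}$. Then $E(z)$ is
\[
1-\lambda(\fp)x^{1/2}z+xz^2,\qquad 1+\epsilon xz,\qquad\text{or}\qquad 1,
\]
according as $c(\sigma)=0$, $c(\sigma)=1$ or $c(\sigma)\ge2$. In the first case $\epsilon=1$.

To a vector $W$ in the Kirillov model attach the series $\sum_iW(\varpi^i)z^i$. By newform theory, this identifies the $K_0(\fp^c)$-invariant vectors isometrically with the subspace
\[
\{R/E:\deg R\le c-c(\sigma)\}
\]
of the Hardy space $H^2$. The Whittaker functional becomes evaluation at $0$, and the torus period becomes evaluation at $1$. For $j=0,1,2$ put
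\[
\theta_j(c)=\theta_j(\sigma,c)=\frac{1+x}{[K_0(\cO):K_0(\fp^c)]}\sum_\phi\phi(1)^j\phi(0)^{2-j},
\]
where $\phi$ runs over a real orthonormal basis of this subspace. Let $I_c=\one_{c(\sigma)\le c}$.

\begin{lemma}\label{local}
For $j=0,1,2$ and $c\ge2$ we have
\[
I_0=\frac{E(1)^{j-1}\theta_j(0)}{(1-x)E(-1)},\qquad
I_1=\frac{(1+\epsilon x)^j\theta_j(1)}{x(1-x^2)}-\one_{j=2}\frac{\theta_2(0)}{1-x},\qquad
I_c=p^c\theta_j(c)-\one_{j=2}\,p^{c-1}\theta_2(c-1).
\]
\end{lemma}
\begin{proof}
For unramified $\sigma$ we have $\|1/E\|^2=(1+x)/((1-x)E(1)E(-1))$. This gives the first identity.

Now let $c\ge\max(1,c(\sigma))$ and $n=c-c(\sigma)+1$. Then $\beta(z)=z^nE(1/z)/E(z)$ is a Blaschke product of degree $n$, and our subspace is the orthogonal complement of $\beta H^2$. Its reproducing kernel is $(1-\beta(z)\overline{\beta(z')})/(1-z\overline{z'})$. Hence
\[
p^c\theta_0(c)=1-\beta(0)^2,\qquad p^c\theta_1(c)=1-\beta(0),\qquad p^c\theta_2(c)=\beta'(1)=n-2E'(1)/E(1).
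\]
For $c\ge2$ we have $\beta(0)=0$, and the third identity follows. For $c=1$ we have $\beta(0)=\epsilon x$. Also $\beta'(1)$ is $2(1-x)/E(1)$ or $(1-\epsilon x)/(1+\epsilon x)$, according as $c(\sigma)=0$ or $1$. Since $E(1)+E(-1)=2(1+x)$ in the unramified case, the second identity follows.
\end{proof}

Let $\fa,\fb,\fn$ be pairwise coprime, with $\fa\fb\mid\fq$. Put $C_\bk=2D_F^{3/2}\prod_v\frac{k_v-1}{4\pi^2}$, where $D_F$ is the discriminant, and define
\[
\Delta_j(\fn;\fa,\fb)=\frac1{C_\bk}\sum_\pi\frac{\lambda_\pi(\fn)L_\pi^j}{L^{(\fq)}(1,\pi,\Ad)}\prod_{\fp\mid\fb}\epsilon(\pi_\fp)\prod_{\fp\mid\fq}\theta_j\big(\pi_\fp,v_\fp(\fa\fb)\big).
\]
The sum is over $\pi$ of weight $\bk$ and conductor dividing $\fa\fb$.

\subsection{The Geometric Side}
For real $w\ne0,1$ let $\cQ_k(w)=Q_{k/2-1}(1-2w)$ be the Legendre function of the second kind. On the cut $0<w<1$ we take the mean of its two boundary values. Then $\cQ_k(1-w)=(-1)^{k/2}\cQ_k(w)$. Put
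\[
\mathcal R(\fn;\fa,\fb)=\frac1{N(\fn)^{1/2}}\sum_{u\in F-\{0,1\}}\tau(u\fn\fa^{-1})\,\tau((1-u)\fn\fb^{-1})\prod_{v\mid\infty}\cQ_{k_v}(u_v),
\]
\[
\gamma(s)=D_F^s\prod_{v\mid\infty}\frac{\Gamma((k_v+s)/2)^2}{(2\pi)^s\Gamma(k_v/2)^2},\qquad \iota=\one_{\fb=\cO}+\epsilon_\infty\one_{\fa=\cO}.
\]

\begin{prop}\label{RTF}
There is a constant $c_F$, depending only on $F$, such that
\begin{align*}
\Delta_0(\fn;\fa,\cO)&=\one_{\fn=\cO}+O\big(N(\fn)^{1/2}N(\fa)^{-1}K^{-1}\big),\\
\Delta_1(\fn;\fa,\fb)&=\iota N(\fn)^{-1/2}+O\big(N(\fn)^{1/2+\ve}N(\fa\fb)^{-1}K^{-1/2}\big),\\
\Delta_2(\fn;\fa,\fb)&=\iota\Res_{s=0}\frac{(1+N(\fa\fb)^s)\gamma(s)\zeta_F(1+s)\tau(\fn)}{s\,N(\fn)^{(1+s)/2}}+c_F\mathcal R(\fn;\fa,\fb).
\end{align*}
\end{prop}
\begin{proof}
Take the automorphic kernel of \cite[\S2.1]{WYZ}. At $\fp^c\|\fa$ use as test function the projector $f_\fp$ onto the $K_0(\fp^c)$-invariants. At $\fp^c\|\fb$ use $g\mapsto f_\fp(\mathsf wg)$, where $\mathsf w$ is the Weyl element. Integrate the first $j$ variables of the kernel over the diagonal torus and the others against the Whittaker character. Divide by the index of $K_0(\fa\fb)$. By the Rankin--Selberg formula for the Petersson norm \cite[\S3.1]{WYZ}, the spectral side is $\Delta_j$ times the same factor as in level one. The signs $\epsilon(\pi_\fp)$ come from the local functional equation.

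\emph{The case $j=0$.} This is Petersson's formula \cite{KL,Tro}. Its off-diagonal part consists of $O(1)$ series, each over the non-zero elements $t$ of a fractional ideal of norm $\asymp N(\fa)$. Each term is a Kloosterman sum, divided by the norm of its modulus and multiplied by $\prod_vJ_{k_v-1}(4\pi\sqrt{\nu_v}/|t_v|)$, where $\prod\nu_v\asymp N(\fn)$. We bound the Kloosterman sum trivially. Then we use \eqref{lat} and
\begin{equation}\label{bes}
J_\nu(z)\ll\min(1,z/\nu)^{3/2}\qquad(\nu\ge3/2,\ z>0).
\end{equation}

\emph{The cases $j=1,2$.} For $\fb=\cO$ and $\fa$ prime or trivial, the geometric sides are computed in \cite[\S\S4--7]{WYZ} when $j=2$ (see also \cite{ST}), and in \cite[\S\S9.2--9.6]{WYZ} when $j=1$. The singular orbits give the stated main terms. For $j=2$, the regular orbit of a matrix $g$ is indexed by $u=-g_{12}g_{21}/\det g$, and these orbits give $c_F\mathcal R$. For $j=1$ it is indexed by $t=-g_{11}g_{21}/\det g$. The orbit contributes only if $t\in\fa\fb\fn^{-1}$, and then its contribution is
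\begin{equation}\label{orb}
\ll\frac{\tau(t\fn)}{N(\fn)^{1/2}}\prod_{v\mid\infty}\frac{(2\pi)^{k_v/2}\Gamma(k_v/2)}{|t_v|^{k_v/2}\Gamma(k_v)}\big|{}_1F_1(k_v/2;k_v;2\pi i/t_v)\big|.
\end{equation}
Primes dividing the different need no separate treatment, since a diagonal translation makes the additive character unramified.

All these orbital integrals are Euler products. So for general $\fa,\fb$ we need only their factors at $\fp\mid\fa\fb$.

Let $\fp^c\|\fa$. The only change from $c=1$ is that the lower left entry must have valuation at least $c$. After division by the index, the factors are as follows.
\begin{itemize}
\item The singular orbits involving $\mathsf w$ give $0$.
\item The upper triangular orbits give the same factor as at a place of level one.
\item The lower triangular orbit (for $j=2$) acquires the extra factor $p^{-c(s_1+s_2)}$, where $s_1,s_2$ are the exponents in the two torus integrals. This produces $N(\fa)^s$ in the residue, as in \cite[\S6]{WYZ}.
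\item A regular orbit gives $\max(0,v_\fp(u)-c+1)$ if $j=2$, and a number of modulus $\one_{v_\fp(t)\ge c}$ if $j=1$.
\end{itemize}

Let $\fp\mid\fb$. The local integral at $g$ is that of $f_\fp$ at $\mathsf wg$. This replaces $u$ by $1-u$ and $t$ by $-t$, and it exchanges the triangular orbits with those involving $\mathsf w$. So the regular terms are as stated, and no singular term survives if $\fa$ and $\fb$ are both non-trivial. If $\fa=\cO$, we use instead the identity $\Delta_j(\fn;\cO,\fb)=\epsilon_\infty\Delta_j(\fn;\fb,\cO)$, which follows from the functional equation.

It remains to sum \eqref{orb}. By Kummer's second formula its factor at $v$ is $\sqrt{2\pi z}\,|J_{(k_v-1)/2}(z)|$, with $z=\pi/|t_v|$. This is $\ll k_v^{1/2}\min(1,z/k_v)^2$, by \eqref{bes} and the bound $J_\nu(z)\ll z^{-1/2}$ for $z\ge2\nu$. Now \eqref{lat} and the divisor bound give the error term.
\end{proof}

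\section{The Regular Orbital Integrals}\label{s3}
The main result of this section is the following.
\begin{prop}\label{reg}
Let $\fa,\fb,\fl$ be pairwise coprime, and let $X\ge1$. Let $a(\fn)$ be bounded by $1$ and supported on ideals prime to $\fa\fb$. Put $Z=XKN(\fa\fb\fl)$ and $Y=X/(N(\fa\fb)K^{2/3})$. Then
\[
\sum_{N(\fn)\le X}\frac{a(\fn)}{N(\fn\fl)^{1/2}}\mathcal R(\fn\fl;\fa,\fb)\ll Z^\ve(Y^{1/2}+Y).
\]
\end{prop}

\subsection{The Legendre Function}
\begin{lemma}\label{leg}
Let $k\ge4$ and $r=k\sqrt{|w|}$. For $0<w\le3/4$,
\[
\cQ_k(w)=\operatorname{Re}\big(e^{-ik\arcsin\sqrt w}\,U(w)\big),\qquad |U(w)|+|wU'(w)|\ll r^{-1/2}.
\]
For $w<0$ we have $|\cQ_k(w)|+|w\cQ_k'(w)|\ll\min(r^{-1/2},r^{-1})(1+|w|)^{-3/2}$.
\end{lemma}
\begin{proof}
Write $1-2w=\cosh\zeta$. Euler's integral for the hypergeometric series of $Q_{k/2-1}$ in $e^{-2\zeta}$ gives
\[
Q_{k/2-1}(\cosh\zeta)=e^{-k\zeta/2}I(\zeta),\qquad I(\zeta)=\int_0^1\frac{t^{k/2-1}\,dt}{\sqrt{(1-t)(1-te^{-2\zeta})}}.
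\]
For $|z|\le1$ we have $|1-tz|\ge|1-z|/2$. Hence $I^{(i)}(\zeta)\ll k^{-1/2}|1-e^{-2\zeta}|^{-1/2-i}$ for $i=0,1$ and $\operatorname{Re}\zeta\ge0$. Taking $\zeta=2i\arcsin\sqrt w$ proves the first claim.

For $w=-\sinh^2(\zeta/2)$ with $\zeta>0$, put $m=k\min(1,\zeta)$. Since $|w\,d\zeta/dw|=\tanh(\zeta/2)$, we get
\[
|\cQ_k(w)|+|w\cQ_k'(w)|\ll e^{-k\zeta/2}(1+m)m^{-1/2}.
\]
If $\zeta\le1$, then $m\asymp r$ and the claim follows. If $\zeta>1$, the right side is $\ll k^{-1}e^{-2\zeta}\asymp k^{-1}w^{-2}$, because $k\ge4$.
\end{proof}

\subsection{A Trilinear Estimate}
Let $\Sigma$ be a set of real places. For each $v\mid\infty$ take $a_v,b_v>0$, and put $\mu_v=\min(a_v,b_v)$. For $v\in\Sigma$ take a real $t_v$ with
\[
\kappa_v:=|t_v|\mu_v/\sqrt{a_vb_v}\ge1,
\]
and put $\kappa_v=1$ for $v\notin\Sigma$. Let $A,B,\mu,\kappa$ be the products of the $a_v,b_v,\mu_v,\kappa_v$.

\begin{lemma}\label{tri}
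Let $\Lambda$ be a lattice of density $P$, and suppose $H:=P\mu\kappa^{-1/3}\ge1$. Let $f,g$ be functions on two translates of $\Lambda$, supported in boxes $\prod\pm[a_v,2a_v]$ and $\prod\pm[b_v,2b_v]$, with the sign $+$ at $v\in\Sigma$. If $f,g,\alpha$ are bounded by $1$, then
\[
\mathcal S:=\sum_{x,y}f(x)g(y)\alpha(x+y)\exp\Big(i\sum_{v\in\Sigma}t_v\arctan\sqrt{x_v/y_v}\Big)\ll P^2AB\,(H^{-1/2}+\kappa^{-1/6}).
\]
\end{lemma}
\begin{proof}
Put $\mathcal N=P^2AB$, and note that $PA,PB\ge P\mu\ge1$. Let $G(x,y)$ be the summand without $\alpha$. By (L), the set $\mathcal H$ of $h\in\Lambda$ with all $|h_v|\le\mu_v\kappa_v^{-1/3}/10$ has $\asymp H$ elements. The shift $(x,y)\mapsto(x+h,y-h)$ preserves $x+y$. Averaging over $h\in\mathcal H$ and applying Cauchy's inequality, we obtain
\begin{equation}\label{vdc}
|\mathcal S|^2\ll\frac{\mathcal N}H\sum_{h\in\mathcal H-\mathcal H}|T(h)|,\qquad T(h)=\sum_{x,y}G(x+\tfrac h2,y-\tfrac h2)\overline{G(x-\tfrac h2,y+\tfrac h2)}.
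\end{equation}
In $T(h)$ the variables run over translates of $\Lambda$ inside the original boxes. Clearly $T(0)\ll\mathcal N$.

Let $h\ne0$. Since $(\partial_x-\partial_y)\arctan\sqrt{x/y}=1/(2\sqrt{xy})$, the phase of $T(h)$ at $v\in\Sigma$ is
\[
\int_{-h_v/2}^{h_v/2}\frac{t_v\,ds}{2\sqrt{(x_v+s)(y_v-s)}}=\frac{t_vh_v}{2\sqrt{x_vy_v}}+r_v(x_v,y_v).
\]
As a function of $(x_v/a_v,y_v/b_v)\in[1/2,3]^2$, the remainder $r_v$ and each of its derivatives are $\ll\kappa_v|h_v/\mu_v|^3\ll1$. We may therefore separate the variables in $e^{ir_v}$ by a Fourier expansion, at bounded cost.

What remains is a bilinear form with bounded coefficients and kernel $e^{2\pi i\mathbf x\cdot\mathbf y}$, where, for $v\in\Sigma$,
\[
\mathbf x_v=\frac{t_vh_v}{4\pi\sqrt{b_vx_v}},\qquad \mathbf y_v=\sqrt{b_v/y_v}.
\]
Put $\Phi_v=1+\kappa_v|h_v|/\mu_v$ and $\Phi=\prod_{v\in\Sigma}\Phi_v\ll\kappa^{2/3}$. Then $|\mathbf x_v|\le\Phi_v$ and $|\mathbf y_v|\le1$. The double large sieve \cite[Lemma 2.4]{BI} gives $|T(h)|^2\ll\Phi N_1N_2$. Here $N_1$ counts the pairs with $|\mathbf x_v-\mathbf x'_v|\le1$ for all $v\in\Sigma$, and $N_2$ those with $|\mathbf y_v-\mathbf y'_v|\le1/\Phi_v$.

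These conditions force $x_v-x_v'\ll a_v/\Phi_v$ and $y_v-y_v'\ll b_v/\Phi_v$. So (L) gives $N_1\ll PA(1+PA/\Phi)$ and $N_2\ll PB(1+PB/\Phi)$. Hence
\[
T(h)\ll\mathcal N\big(\Phi^{1/2}(P\mu)^{-1}+\Phi^{-1/2}\big)\ll\mathcal N(H^{-1}+\Phi^{-1/2}).
\]
By (L), there are $O(H\prod2^{-i_v})$ non-zero $h$ with $|h_v|\asymp2^{-i_v}\mu_v\kappa_v^{-1/3}$ for all $v$. They satisfy $\Phi\gg\kappa^{2/3}\prod2^{-i_v}$. Summing over $i_v\ge0$ gives $\sum_{h\ne0}\Phi^{-1/2}\ll H\kappa^{-1/3}$. Now \eqref{vdc} yields $|\mathcal S|^2\ll\mathcal N^2(H^{-1}+\kappa^{-1/3})$.
\end{proof}

\subsection{Proof of Proposition \ref{reg}}
At each real place take a smooth partition of unity in $w=u_v$. Each piece is supported in $\{w\le3/4,\ |w|\asymp\rho_v\}$, with $\rho_v$ dyadic and $w$ of one sign, or in the image of such a set under $w\mapsto1-w$.

The $u$ that occur lie in $(\fn\fl)^{-1}$. So $|N(u)|,|N(1-u)|\ge1/Z$, and each unit box contains $O(N(\fn\fl))$ of them. Lemma \ref{leg} gives $\cQ_k(w)\ll|w(1-w)|^{-1/4}(1+|w|)^{-3/2}$. Hence the pieces with some $\rho_v>Z^{20}$ contribute $O(1/Z)$, which is $O(Y)$. In the other non-empty pieces every $\rho_v$ is at least $Z^{-O(1)}$. There are $O(Z^\ve)$ of these, and in them the divisor functions are $O(Z^\ve)$. We fix one piece.

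We may also fix the narrow class of $\fn\fl$ and a range $T\le N(\fn\fl)<2T$, where $N(\fl)\le T\le XN(\fl)$. Write $\fn\fl=n\fc^{-1}$, with $\fc$ from a fixed set of representatives. For each $\fn$ choose one totally positive $n$ with all $n_v\asymp T^{1/d}$. Put $x=un$ and $y=(1-u)n$. Then
\begin{equation}\label{cong}
0\ne x\in\fc\fa,\qquad 0\ne y\in\fc\fb,\qquad x+y=n\in\fc\fl .
\end{equation}
The arithmetic weight is $T^{-1}f(x)g(y)\alpha(x+y)$, with $f,g\ll Z^\ve$ and $|\alpha|\le1$. Rescale all variables by $T^{-1/d}$. The pairs \eqref{cong} then lie in $R=N(\fa\fb\fl)$ cosets of $\Lambda\times\Lambda$, where $\Lambda=T^{-1/d}\fc\fa\fb\fl$ has density $P$ with
\[
1/N(\fa\fb)\ll P\asymp T/R\ll X/N(\fa\fb).
\]
We may confine $x,y$ to $O(1)$ boxes as in Lemma \ref{tri}, with $\mu_v\asymp\rho_v$ and $a_vb_v\asymp\rho_v(1+\rho_v)$.

Let $\Sigma$ be the set of places where the piece lies in $(0,1)$ and $k_v\sqrt{\rho_v}$ exceeds a large constant. For $v\in\Sigma$, Lemma \ref{leg} supplies the phases $\pm k_v\arctan\sqrt{x_v/y_v}$, so $\kappa_v\asymp k_v\sqrt{\rho_v}$. The remaining amplitude, and $\rho_v$ times its derivative, are $O(\mathcal A_v)$, where
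\[
\mathcal A_v=\kappa_v^{-1/2}\quad(v\in\Sigma),\qquad \mathcal A_v=k_v^{-1}\rho_v^{-1/2}(1+\rho_v)^{-3/2}\quad(v\notin\Sigma).
\]
By Plancherel's theorem its Mellin transform has $L^1$-norm $O(\mathcal A_v)$. Since $w=x_v/n_v$ and $1-w=y_v/n_v$, we can absorb the amplitude into $f,g,\alpha$ at this cost. In both cases
\begin{equation}\label{loc}
\mathcal A_va_vb_v\mu_v^{-1/2}\kappa_v^{1/6}\ll k_v^{-1/3},\qquad \mathcal A_va_vb_v\kappa_v^{-1/6}\ll k_v^{-2/3}.
\end{equation}

We claim that the remaining sum over \eqref{cong} is $\ll Z^\ve RP^2AB(H^{-1/2}+\kappa^{-1/6})$. If $H\ge1$, apply Lemma \ref{tri} to each coset.

If $H<1$, we count the pairs. By (L) there are $O(TA/N(\fa))$ choices of $x$, and then $O(1+TB/N(\fb\fl))$ choices of $y$. We may also choose $y$ first. So the number of pairs is
\[
\ll\frac{T^2AB}R+T\sqrt{\frac{AB}{N(\fa\fb)}}\ll RP^2AB\big(1+(PAB)^{-1/2}\big)\ll RP^2AB\,H^{-1/2},
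\]
since $PAB\gg P\mu\ge H$. This proves the claim.

Multiplying by $T^{-1}\prod\mathcal A_v$ and using \eqref{loc}, we get $O(Z^\ve(P^{1/2}K^{-1/3}+PK^{-2/3}))$, as required.\qed

\section{Contribution From Old Forms}\label{s4}
We now prove Theorem \ref{B}. For $\fp^c\|\fq$ the condition $c(\pi_\fp)=c$ is detected by $I_c-I_{c-1}$. Again write $x=1/p$. For unramified $\sigma$ we have
\[
E(\pm1)^{-1}=\sum_{m\ge0}(\pm1)^m\lambda(\fp^m)x^{m/2},\qquad E(1)+E(-1)=2(1+x).
\]
So Lemma \ref{local} expresses $I_c-I_{c-1}$ as a linear combination of
\[
\theta_j(i)\quad(\max(1,c-2)\le i\le c),\qquad \epsilon\theta_j(1),\qquad \lambda(\fp^m)\theta_j(0)\quad(m\ge0),
\]
with coefficients $O(p^i)$, $O(1)$ and $O(x^{m/2})$. The last two types occur only if $c\le2$, and the second only if $j\ge1$. Multiplying over $\fp\mid\fq$, we obtain
\begin{equation}\label{sieve}
\frac1{C_\bk}\sum_{\pi\in\cF}\frac{\lambda_\pi(\fn)L_\pi^j}{L^{(\fq)}(1,\pi,\Ad)}=\sum_{\fa,\fb,\fl}c_j(\fa,\fb,\fl)\,\Delta_j(\fn\fl;\fa,\fb),\qquad c_j(\fa,\fb,\fl)\ll\frac{q^\ve N(\fa\fb)}{N(\fl)^{1/2}}.
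\end{equation}
Here $\fa,\fb,\fl$ are pairwise coprime, $\fa\fb\mid\fq$ and $\fl\mid\fq^\infty$. We insert Proposition \ref{RTF}.

\subsection{The Main Terms}
Each of the two parts of $\iota$ leads to a product over $\fp\mid\fq$. Its local factors are found by the following substitutions, where for $j=2$ we first set $s=0$.
\begin{itemize}
\item In the part $\one_{\fb=\cO}$, replace $\theta_j(i)$ by $1$ for $i\ge1$, and $\epsilon\theta_j(1)$ by $0$.
\item In the part $\epsilon_\infty\one_{\fa=\cO}$, which is absent for $j=0$, replace $\theta_j(i)$ by $0$ and $\epsilon\theta_j(1)$ by $1$.
\item In both parts, replace $\lambda(\fp^m)\theta_j(0)$ by $\one_{m=0}$, $x^{m/2}$ or $(m+1)x^{m/2}$, for $j=0,1,2$ respectively.
\end{itemize}
By Lemma \ref{local}, the triple $(I_0,I_1,I_c)$, $c\ge2$, becomes
\[
\Big(\frac1{1-x^2},\ \frac p{1-x^2},\ p^c\Big)\quad\text{in the first part},\qquad\Big(\frac1{1-x^2},\ \frac1{1-x^2},\ 0\Big)\quad\text{in the second}.
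\]
For $j=2$ every entry is multiplied by $1-x$.

Let $m_\fp$ be the value of $I_c-I_{c-1}$ given by the first triple, so $m_\fp\asymp p^c$. The value given by the second triple is $-\one_{c=2}\,m_\fp/(p^2-p-1)$. Put $m_\fq=\prod m_\fp$ and $C=m_\fq C_\bk$. This gives the main terms in \eqref{M0} and \eqref{M1}.

For $j=2$, the sum \eqref{sieve} replaces $\iota(1+N(\fa\fb)^s)$ by a function $\Psi(s)$ which is a sum of four Euler products. We have $\Psi(0)=4\varrho m'$, where $m'=m_\fq\prod_{\fp\mid\fq}(1-1/p)$. In the two products from the first part, the local logarithmic derivatives at $0$ are $O(p^{-1}\log p)$ and $c\log p+O(p^{-1}\log p)$. The other two products have derivative $O(q^\ve)$. Therefore
\[
\Psi'(0)=m'\big(\log q+O(\log\log Q)\big).
\]
Since $\varrho\ge2/5$ and $\varrho=1/2+O(q^{-1/2})$, we get $\Psi'(0)/\Psi(0)=\frac12\log q+O(\log\log Q)$. Also $\gamma(0)=1$ and $\gamma'(0)=\log K+O(1)$. The pole at $s=0$ is double, so \eqref{M2} follows, with $\ell$ the logarithmic derivative of $\Psi(s)\gamma(s)\prod_{\fp\mid\fq}(1-p^{-1-s})^{-1}$ at $0$.

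\subsection{The Error Terms}
We have $\theta_0,\theta_2\ge0$ and $\theta_1^2\le\theta_0\theta_2$. By Propositions \ref{RTF} and \ref{reg},
\[
|\Delta_j(\fn\fl;\fa,\fb)|\le\tau(\fn\fl)\,(\Delta_0+\Delta_2)(\cO;\fa\fb,\cO)\ll\tau(\fn\fl)Q^\ve .
\]
The main terms obey the same bound. So the errors with $N(\fl)>Q^{20}$ contribute $O(Q^{-5})$. By Rankin's trick only $O(Q^\ve)$ triples $(\fa,\fb,\fl)$ remain, and
\[
c_j(\fa,\fb,\fl)/m_\fq\ll Q^\ve N(\fa\fb)q^{-1}N(\fl)^{-1/2}.
\]
Proposition \ref{RTF} now gives the error terms in \eqref{M0} and \eqref{M1}. As $N(\fa\fb)\le q$, Proposition \ref{reg} gives \eqref{ME}.\qed

\section{The Mollified Moments}\label{s5}
From now on $\varrho>0$, since otherwise Theorem \ref{A} is trivial. Fix a finite set $S$ of primes, and consider levels prime to $S$. Fix a polynomial $W$ in $(\lambda(\fp))_{\fp\in S}$ that is non-negative on $[-2,2]^S$. Let $\langle W\rangle$ be its mean for the product of the Sato--Tate measures. Fix $0<\eta<1/2$ and put
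\[
\xi=(q^{1/2}K^{1/3})^{1-\eta},\qquad \cL=\log\xi\asymp\log Q.
\]
Choose a real $G\in C_c^\infty(\mathbb R)$ vanishing on $[1,\infty)$, with $G'(0)=-1$ and $\int_0^1G''(u)^2du\le1+\eta$. A smoothing of $(1-u)^2/2$ will do. Implied constants may depend on these data.

Let $\zeta^*$ be $\zeta_F$ with the Euler factors at $S$ and $\fq$ removed, and let $r^*$ be its residue at $1$. In \S\S\ref{s5}--\ref{s6}, sums and products marked with a star run over ideals prime to $S$ and $\fq$. With $b(\fn)=\mu_F(\fn)N(\fn)^{-1/2}\prod_{\fp\mid\fn}(1+1/p)^{-1}$, define
\[
D_\pi=\sideset{}{^*}\sum_\fn b(\fn)\lambda_\pi(\fn)\,G\Big(\frac{\log N(\fn)}\cL\Big),\qquad
M_\pi=\frac{r^*\cL}{\zeta^*(2)}\,D_\pi\prod_{\fp\in S}L_\fp(1/2,\pi)^{-1}.
\]

\begin{prop}\label{moll}
As $Q\to\infty$,
\[
\sum_{\pi\in\cF}\omega_\pi WL_\pi M_\pi=2\varrho\langle W\rangle+o(1),\qquad
\sum_{\pi\in\cF}\omega_\pi W(L_\pi M_\pi)^2=4\varrho\langle W\rangle\Big(1+\frac\ell\cL\int_0^1G''(u)^2du\Big)+o(1).
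\]
\end{prop}
\begin{proof}
By the Hecke relations, $WM_\pi^j=\sum a_j(\fn)N(\fn)^{-1/2}\lambda_\pi(\fn)$ for $j=1,2$, with $a_j(\fn)\ll Q^\ve$ and $N(\fn)\ll\xi^j$. By \eqref{M1} and \eqref{ME}, the errors save a power of $Q$.

The main terms factor into a part at $S$ and a part away from $S$. Orthonormality of the $\lambda(\fp^m)$ gives
\[
p^{-m/2}=\big\langle\lambda(\fp^m)L_\fp(\tfrac12)\big\rangle,\qquad
\zeta_\fp(1+s)(m+1)p^{-m(1+s)/2}=\big\langle\lambda(\fp^m)L_\fp(\tfrac{1+s}2)^2\big\rangle .
\]
So the part at $S$ is $\langle W\rangle$ in the first moment and $\langle W\rangle+O(|s|)$ in the second.

Away from $S$ we use the Fourier device of \cite[Appendix D]{GT}. Write $G(u)=\int\widehat G(t)e^{-zu}dt$, where $z=1+it$ and $\widehat G$ decays rapidly. The Euler products below converge absolutely and are $\ll\cL^{O(1)}$, so we may restrict to $|t|\le\cL^{1/3}$. For the shifts $w$ that then occur, $\zeta^*(1+w)\sim r^*/w$ uniformly, because $\sum_{\fp\mid\fq}p^{-1}\log p\ll\log\log Q$.

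In the first moment the Euler product is
\[
\sideset{}{^*}\prod_\fp\Big(1-\frac{p^{-z/\cL}}{p+1}\Big)\sim\frac{\zeta^*(2)}{\zeta^*(1+z/\cL)}\sim\frac{\zeta^*(2)\,z}{r^*\cL}.
\]
Since $\int\widehat G(t)z\,dt=-G'(0)=1$, the first formula follows.

In the second moment, write the residue as an integral over $s=z_0/\cL$ with $|z_0|=1$, and put $w_i=z_i/\cL$. The Euler factor is
\[
1-\frac{2(p^{-w_1}+p^{-w_2})p^{-s/2}}{p+1}+\frac{p^{1-w_1-w_2}(1+3p^{-1-s})}{(p+1)^2}.
\]
At the origin it equals $(1-1/p)(1+1/p)^{-2}$. Hence the product is asymptotic to
\[
\frac{\zeta^*(2)^2\,\zeta^*(1+w_1+w_2)}{\zeta^*(1+w_1+s/2)^2\,\zeta^*(1+w_2+s/2)^2}.
\]
Multiply this by $(1+s\ell)\zeta^*(1+s)/s$. Up to $o(1)$, the second moment is then
\[
4\varrho\langle W\rangle\iint\widehat G(t_1)\widehat G(t_2)\Res_{z_0=0}\frac{(1+z_0\ell/\cL)(z_1+z_0/2)^2(z_2+z_0/2)^2}{z_0^2(z_1+z_2)}\,dt_1dt_2 .
\]
The residue is $z_1z_2+(\ell/\cL)z_1^2z_2^2/(z_1+z_2)$. These two terms integrate to $G'(0)^2=1$ and $(\ell/\cL)\int_0^\infty G''(u)^2du$.
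\end{proof}

\section{Uniform Non-vanishing in Harmonic Average}\label{s6}
We say that a property holds for \emph{almost all} $\pi$ if the exceptions have total weight $\sum\omega_\pi=o(1)$. Let $c(\fn)\ll N(\fn)^{-1/2}$ be supported on ideals prime to $\fq$ of norm at most $X\le Q^{1/2}$. Then \eqref{M0} gives
\begin{equation}\label{ms}
\sum_{\pi\in\cF}\omega_\pi\Big|\sum_\fn c(\fn)\lambda_\pi(\fn)\Big|^2=\sum_\fn|c(\fn)|^2+O(X^2Q^{-1+\ve}).
\end{equation}
We first find the typical size of the mollifier, by comparing it with a truncated Euler product as in \cite{RS}.

\begin{lemma}\label{size}
Fix $0<\delta<1/2$. For almost all $\pi$ we have $M_\pi\ll\cL^{1/2+2\delta}$.
\end{lemma}
\begin{proof}
Put $y=\exp(\cL^{1-\delta})$, $R=\cL^{\delta/2}$ and $J=\lceil3/\delta\rceil$. In $D_\pi$ write $\fn=\fa\fb$, where the primes of $\fa$ have $p\le y$ and those of $\fb$ have $p>y$. Over such ideals, and with $\fa$ having at most $R$ prime factors, define
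\[
A_i=\sideset{}{^*}\sum_\fa b(\fa)\lambda_\pi(\fa)\Big(\frac{\log N(\fa)}\cL\Big)^i,\qquad
B_i=\sideset{}{^*}\sum_\fb b(\fb)\lambda_\pi(\fb)\,G^{(i)}\Big(\frac{\log N(\fb)}\cL\Big).
\]
In $A_i$ we have $\log N(\fa)\le\cL^{1-\delta/2}$. By Taylor's theorem, Rankin's trick and \eqref{ms}, the mean square of $D_\pi-\sum_{i<J}A_iB_i/i!$ is
\[
\ll\cL^{1-J\delta}+2^{-R}\cL^2+Q^{-\eta/2}\ll\cL^{-2}.
\]
The mean square of $B_i$ is $\ll\prod_{y<p\le\xi}(1+1/p)\ll\cL^\delta$, so $|B_i|\le\cL^\delta$ for almost all $\pi$. As $r^*\ll1$, it remains to show that $A_i\ll\cL^{-1/2+\delta}$ for almost all $\pi$.

For $|w|\le2$ and $|z|\le1$ put
\[
\Pi(w,z)=\sideset{}{^*}\prod_{p\le y}(1+w\alpha_\fp(z)),\qquad\alpha_\fp(z)=b(\fp)\lambda_\pi(\fp)p^{z/\cL}.
\]
By \eqref{ms} and Cauchy's formula on $|z|=2$, the quantity $\max_{|z|\le1}|\sum\alpha_\fp(z)|$ has mean square $O(\log\cL)$. Also $\sum\lambda_\pi(\fp^2)/p$ has bounded mean square. Hence for almost all $\pi$, uniformly in $z$,
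\[
\sum\alpha_\fp(z)=o(\log\cL),\qquad\sum\alpha_\fp(z)^2=(1-\delta+o(1))\log\cL .
\]
The inequality $\log|1+\alpha|\le\operatorname{Re}(\alpha-\alpha^2/2)+O(|\alpha|^3)$ then gives $\Pi(1,z)\ll\cL^{-1/2+\delta}$ and $\Pi(w,z)\ll\cL^2$. So truncating the power series of $\Pi$ in $w$ at degree $R$ changes $\Pi(1,z)$ by $O(2^{-R}\cL^2)$. Finally, $A_i$ is the $i$-th derivative at $z=0$ of this truncation, and Cauchy's estimate gives the required bound.
\end{proof}

Fix $0<\ve<1$. Let $\mathcal G$ be the set of $\pi\in\cF$ with $L(1/2,\pi)\ge(\log Q)^{-1/2-\ve}$.

\begin{prop}\label{harm}
As $Q\to\infty$,
\[
\sum_{\pi\in\mathcal G}\omega_\pi W\ge\varrho\langle W\rangle\frac{3\log q+2\log K}{6\log q+8\log K}-o(1).
\]
\end{prop}
\begin{proof}
Let $\mathcal B$ be the exceptional set in Lemma \ref{size} for $\delta=\ve/3$. We have $0\le L_\pi\ll L(1/2,\pi)\log\log Q$, so $L_\pi M_\pi=o(1)$ uniformly outside $\mathcal G\cup\mathcal B$. Since $W$ is bounded, Proposition \ref{moll} and Cauchy's inequality give
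\[
\sum_{\pi\in\mathcal G}\omega_\pi W=\sum_{\pi\in\mathcal G\cup\mathcal B}\omega_\pi W-o(1)\ge\frac{\varrho\langle W\rangle\,\cL}{\cL+(1+\eta)\ell}-o(1).
\]
Insert the values of $\cL$ and $\ell$, and let $\eta\to0$.
\end{proof}

\section{Uniform Non-vanishing in Natural Average}\label{s7}
\subsection{Approximating the Adjoint Value}
Put
\[
Z_\pi(s)=\sum_{(\fl,\fq)=1}\frac{\lambda_\pi(\fl^2)}{N(\fl)^s}=\frac{L^{(\fq)}(s,\pi,\Ad)}{\zeta_F^{(\fq)}(2s)},\qquad
W_y=\sum_{(\fl,\fq)=1,\ N(\fl)\le y}\frac{\lambda_\pi(\fl^2)}{N(\fl)}.
\]
Then $\omega_\pi Z_\pi(1)$ does not depend on $\pi\in\cF$.

\begin{lemma}\label{adj}
For fixed $y\ge1$ we have $\sum_{\pi\in\cF}\omega_\pi|Z_\pi(1)-W_y|\ll y^{-1/2}+o(1)$, where the implied constant depends only on $F$.
\end{lemma}
\begin{proof}
There are $O(q^\ve)$ quadratic characters unramified outside $\fq\infty$. For each of them, the class number bound shows that $O(q^{1/2+\ve})$ members of $\cF$ are induced from the corresponding quadratic extension. For the other $\pi$, the lift $\Ad\pi$ is cuspidal on $\mathrm{GL}_3$ \cite{GJ}, has analytic conductor $Q^{O(1)}$, and determines $\pi$ up to a twist by one of these characters \cite{Ram}.

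By \cite[Theorem 1.2]{TZ}, the cuspidal $L$-functions on $\mathrm{GL}_n$ of analytic conductor at most $C'$ have in total $O((C'T^d)^{10^7n^4(1-\sigma)})$ zeros with real part exceeding $\sigma$ and height at most $T$. So there is $\delta_0=\delta_0(F)>0$ such that, for all but $O(Q^{2/3})$ members of $\cF$, the function $L(s,\pi,\Ad)$ is entire and has no zero with $\operatorname{Re}s>1-\delta_0$ and $|\operatorname{Im}s|\le Q$. The exceptions contribute $o(1)$, since $L(1,\pi,\Ad)=Q^{o(1)}$ (see \cite{HL} and \cite[Lemma 3]{BH}).

For the remaining $\pi$, the Borel--Carath\'eodory and three circles theorems give $Z_\pi(s)\ll Q^\ve$ for $\operatorname{Re}s\ge1-\delta_0/2$ and $|\operatorname{Im}s|\le Q/2$. A contour shift then shows that
\[
Z_\pi(1)=\sum_{(\fl,\fq)=1,\ N(\fl)\le Q^{1/9}}\frac{\lambda_\pi(\fl^2)}{N(\fl)}e^{-N(\fl)/Q^{1/10}}+o(1).
\]
By \eqref{ms}, the difference between this sum and $W_y$ has mean square $O(1/y)+o(1)$.
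\end{proof}

\subsection{Proof of Theorem \ref{A}}
Fix a large $y$, and let $S$ be the set of primes $\fp\nmid\fq$ with $p\le y$. Only finitely many sets $S$ occur, so we may regard $S$ as fixed. Choose a polynomial $W\ge0$ within $y^{-1/2}$ of $|W_y|$ on $[-2,2]^S$. Since $Z_\pi(1)>0$, Lemma \ref{adj} also holds with $W$ in place of $W_y$.

By \eqref{M0}, $\sum\omega_\pi W_y\to1$ and $\sum\omega_\pi W\to\langle W\rangle$. Hence $\langle W\rangle$ and $\sum\omega_\pi Z_\pi(1)$ are both $1+O(y^{-1/2})+o(1)$. Proposition \ref{harm} now gives
\[
\frac{\#\mathcal G}{\#\cF}=\frac{\sum_{\pi\in\mathcal G}\omega_\pi Z_\pi(1)}{\sum_{\pi\in\cF}\omega_\pi Z_\pi(1)}\ge\varrho\cdot\frac{3\log q+2\log K}{6\log q+8\log K}-O(y^{-1/2})-o(1).
\]
Taking $y$ large in terms of $\ve$ proves Theorem \ref{A}. Both corollaries follow at once.\qed

\end{document}
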